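\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\W}{W^{1,2}_\infty}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}
\title[Fully nonlinear parabolic PDE on a network]{Fully nonlinear parabolic PDE on a network with a nonsmooth Neumann condition: well-posedness and optimal regularity at the vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider fully nonlinear parabolic equations on a bounded junction, coupled at the vertex by a continuous and monotone Neumann condition. We prove global existence and uniqueness under a Bernstein--Nagumo condition, without convexity. We then show that the solution is of class $\mathcal C^{1+\beta/2,2+\beta}$ up to the vertex, although the vertex condition need not be differentiable, or even Lipschitz continuous, in the gradient. For a class of equations containing the quasi linear ones, we determine the optimal exponent $\beta$.
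\end{abstract}
\maketitle

\section{Introduction}

This article deals with the solvability of second order parabolic equations on a network, and with the regularity of their solutions at a vertex. We work on a single junction, made of $I\ge1$ edges of lengths $a_1,\dots,a_I>0$ glued at the point $0$. Given $T>0$, the problem reads, for $i\in\{1,\dots,I\}$:
\begin{equation}\label{pb}
\begin{cases}
\partial_tu_i=A_i(t,x,u_i,\partial_xu_i,\partial_x^2u_i),&(t,x)\in(0,T)\times(0,a_i),\\
F(t,u(t,0),\partial_xu(t,0))=0,&t\in[0,T],\\
u_i(t,a_i)=\phi_i(t),&t\in[0,T],\\
u_i(0,x)=g_i(x),&x\in[0,a_i].
\end{cases}
\end{equation}
Here $u(t,0)$ is the common value of the $u_i(t,0)$, and $\partial_xu(t,0)=(\partial_xu_i(t,0))_{1\le i\le I}$. The Kirchhoff law is the case $F(t,u,p)=\sum_i\alpha_ip_i$, which is associated with diffusion processes on graphs \cite{FW}. When such a process is controlled on the edges and at the vertex, as in \cite{O3}, both $A_i$ and $F$ become suprema or infima of affine maps. It is therefore natural not to assume that they are differentiable.

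The Schauder theory of linear problems on networks is due to von Below \cite{vB}. The work closest to ours is that of Ohavi \cite[Theorem 2.2]{O1}, who solved \eqref{pb} for time independent quasi linear operators $A_i=\sigma_i(x,p)X-H_i(x,u,p)$. There, $F=F(u,p)$ is continuous and monotone, strictly so in $u$ or in $p$, and power growth conditions are imposed on $\sigma_i$, $H_i$ and all their first derivatives. The solution is $\mathcal C^{1+\alpha/2,2+\alpha}$ inside the edges, but near the vertex $\partial_tu$ and $\partial_x^2u$ are only shown to be bounded. The same is true of the solutions built by Martinez and Ohavi \cite{MO} for linear problems with time dependent coefficients. (They also allow a local time variable, which we do not consider.)

Fully nonlinear problems on networks have been studied through viscosity solutions, by Lions and Souganidis \cite{LS} and, for stationary second order equations, by Barles, Ley and Topp \cite{BLT} and Ohavi \cite{O2}. When $I=2$, \eqref{pb} is a transmission problem, and such problems have a regularity theory in any dimension. For linear transmission conditions, see Soria-Carro and Stinga \cite{SS} in the elliptic case, and the piecewise $\mathcal C^{1,\alpha}$ estimates of Jesus and Soria-Carro \cite{JS} in the parabolic case. For elliptic problems with a Lipschitz continuous, uniformly oblique nonlinear condition, piecewise $\mathcal C^{1,\alpha}$ estimates are due to Erneta \cite{E}. To our knowledge, no earlier result gives the continuity of $\partial_tu$ and $\partial^2_xu$ at the vertex when $F$ is not differentiable in $p$.

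Our main result, Theorem \ref{th:main}, extends the theorem of \cite{O1} and strengthens its conclusion.
\begin{itemize}
\item \emph{Well-posedness.} The operators may be fully nonlinear, nonconvex and time dependent. For time independent data, the only growth conditions are the Bernstein--Nagumo condition and an upper bound on $\partial_uA_i$. Strict monotonicity of $F$ is replaced by the requirement that its zero set has empty interior, which is necessary for uniqueness.
\item \emph{Regularity at the vertex.} Suppose that the zero set of $F$ depends on $(t,u)$ in a $\gamma$-H\"older way, with $\gamma>\frac12$. This is automatic, with $\gamma=1$, when $F=F(p)$. Then, for $t>0$, the solution is $\mathcal C^{1+\beta/2,2+\beta}$ up to the vertex for some $\beta>0$.
\item \emph{Optimal exponent.} If $\partial_XA_i$ is H\"older continuous, as it is for quasi linear equations, then $\beta=2\gamma-1$, the endpoint $\beta=1$ included. This exponent cannot be improved, and for $\gamma=\frac12$ the derivative $\partial_tu(t,0)$ may jump.
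\end{itemize}

For existence we keep the strategy of \cite{O1}: an implicit time discretization, a shooting argument at the vertex, and a bound on the discrete time derivative by comparison. We combine it with Nagumo's gradient bound \cite{Na} and Minty's monotonicity argument \cite{Mi}.

The main new point is the regularity at the vertex, where $F$ cannot be linearized. All we use is that a time increment $w$ of $u$ satisfies, up to an error,
\[
\min_i\partial_xw_i(t,0)\le0\le\max_i\partial_xw_i(t,0).
\]
Two observations make this sufficient. First, the time averages of $w$ on the different edges are tied together by the equation itself, which yields a decay of the oscillation of $w$. Second, all the $w_i$ have the same trace at $0$, so the numbers $\sqrt{\partial_XA_i}\,\partial_xw_i(t,0)$ agree up to lower order terms. The two inequalities above then bound each of them.

Section \ref{s2} contains the notations, the statements and the comparison principle. Section \ref{s3} treats the elliptic problem solved at each time step. The main results are proved in Section \ref{s4}, and a linear estimate on one edge is proved in the Appendix.

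\section{Main results}\label{s2}

\subsection{Notations and preliminary results}
The junction $\J^a$ is the union of the edges $[0,a_i]$ with their origins identified. We write $\J^r$ when all the lengths equal $r$, and $\J^a_T=[0,T]\times\J^a$. We set $\one=(1,\dots,1)$, $|p|=\max_i|p_i|$ for $p\in\R^I$, and
\[
\chi(x)=1+\max_ia_i-x,\qquad\text{so that}\quad\chi\ge1,\quad\chi'=-1 .
\]
For $z=(t,x)$ and $z'=(s,y)$, let $d(z,z')=|t-s|^{1/2}+|x-y|$. For $\nu\in(0,1]$, let
\[
[w]_{\nu,D}=\sup_{z\ne z'\in D}\frac{|w(z)-w(z')|}{d(z,z')^\nu}.
\]
If $D$ is a rectangle, $\W(D)$ is the space of functions $w$ such that $w$, $\partial_tw$, $\partial_xw$, $\partial_x^2w$ belong to $L^\infty(D)$. On a junction, $\W$ and $W^{2,\infty}$ are defined edge by edge, with continuity at the vertex.

Comparing $\partial_xw$ with a difference quotient of step $|t-s|^{1/2}$, one gets the classical inequality (see \cite[Lemma 2.1]{O1})
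\begin{equation}\label{interp}
[\partial_xw]_{1,D}\le C(D)\|w\|_{\W(D)} .
\end{equation}
If $D=[t_0,t_1]\times[x_0,x_1]$, and $\varphi$ is smooth and vanishes near $x=x_0$ and $x=x_1$, a mollification in $x$ gives, for $w\in\W(D)$,
\begin{equation}\label{ipp}
\iint\varphi\,\partial_tw\,\partial_x^2w=-\iint\partial_x\varphi\,\partial_tw\,\partial_xw+\frac12\iint\partial_t\varphi\,(\partial_xw)^2-\frac12\Big[\int\varphi(\partial_xw)^2dx\Big]_{t_0}^{t_1}.
\end{equation}

By the \emph{maximum principle} we mean the following consequence of the Krylov--Tso estimate \cite[Theorem 7.1]{Li}. Let $\Omega\subset\R^n$ be open and bounded. Let $z$ be continuous on $[t_0,t_1]\times\overline\Omega$, with bounded weak derivatives $\partial_tz$, $Dz$, $D^2z$, and suppose that
\begin{equation}\label{lin}
\partial_tz-\operatorname{tr}(\sigma D^2z)-b\cdot Dz+cz\le0\quad\text{a.e.},
\end{equation}
where $\sigma,b,c$ are bounded and measurable, $\sigma$ is uniformly positive definite and $c\ge0$. Then a positive maximum of $z$ is attained on the parabolic boundary.

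\begin{Lemma}\label{lm:max}
Let $z\in\W([t_0,t_1]\times\J^a)$ satisfy an inequality \eqref{lin} on each edge, with $z\le0$ for $t=t_0$ and at the points $a_i$. Suppose that $\max_i\partial_xz_i(t,0)>0$ whenever $z(t,0)>0$. Then $z\le0$.
\end{Lemma}
\begin{proof}
By the maximum principle on each edge, a positive maximum is attained at the vertex. At such a point $\partial_xz_i\le0$ for all $i$, which is excluded.
\end{proof}

For $K\ge1$, we say that $w\in\W(D)$ belongs to the class $\mathcal S(K)$, with coefficient $\sigma$, if $\sigma$ is measurable and
\[
K^{-1}\le\sigma\le K,\qquad|\partial_tw-\sigma\partial_x^2w|\le K(1+|\partial_xw|)\quad\text{a.e. in }D.
\]
The last inequality means that $\partial_tw-\sigma\partial_x^2w-b\,\partial_xw=f$ for some measurable $b,f$ with $|b|,|f|\le K$. We set
\[
D_r(t_0,x_0)=[t_0-r^2,t_0]\times\{x\ge0:\ |x-x_0|\le r\}.
\]
The next lemma, a local form of Kruzhkov's estimate \cite{Kr}, is proved in the Appendix.

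\begin{Lemma}\label{lm:lip}
Let $0<r\le1$, and let $w\in\mathcal S(K)$ in $D_r=D_r(t_0,x_0)$. Suppose either that $x_0>r$, and set $B=0$, or that $x_0=0$, and set $B=\sup_t|\partial_xw(t,0)|$. Then
\[
[w]_{1,D_{r/2}}\le C(K)\Big(r^{-1}\osc_{D_r}w+r+B\Big).
\]
If $x_0>r$, the mean value of $|\partial_x^2w|$ on $D_{r/4}$ is at most $C(K)(r^{-2}\osc_{D_r}w+1)$.
\end{Lemma}

\subsection{Assumptions and main results}
The data are
\[
\begin{cases}
F=F(t,u,p)\text{ continuous on }[0,T]\times\R\times\R^I,\\
A_i=A_i(t,x,u,p,X)\text{ locally Lipschitz continuous on }[0,T]\times[0,a_i]\times\R^3,\\
g\in W^{2,\infty}(\J^a),\qquad\phi_i\text{ Lipschitz continuous on }[0,T].
\end{cases}
\]
Inequalities involving derivatives of $A_i$ are understood almost everywhere.
\[
\textbf{Assumption }(\mathcal P)
\]
\begin{enumerate}
\item[(i)] $F$ is nonincreasing in $u$ and nondecreasing in each $p_i$. For every $t$, the zero set of $F(t,\cdot,\cdot)$ has empty interior.
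\item[(ii)] On every compact set, $\partial_XA_i$ is bounded below by a positive constant.
\item[(iii)] There is $L>0$ such that $\partial_uA_i\le L$.
\item[(iv)] (Bernstein--Nagumo condition.) For every $R>0$ there is a continuous function $\psi_R>0$ on $[0,\infty)$, with $\int^\infty s\,ds/\psi_R(s)=\infty$, such that
\[
|u|\le R\ \text{ and }\ |A_i(t,x,u,p,X)|\le R\quad\Longrightarrow\quad|X|\le\psi_R(|p|).
\]
\item[(v)] $F(0,g(0),\partial_xg(0))=0$ and $g_i(a_i)=\phi_i(0)$.
\item[(vi)] (Dependence on time.) There are $m\ge0$, $\vartheta\in[0,1)$ and, for every $M>0$, a constant $C_M$, such that the following holds for $|u|\le M$, with $G_i=|A_i|+(1+|p|)^m$.
\begin{enumerate}
\item[a)] $m(1+|p|)^{m-2}|X|+|\partial_tA_i|\le C_MG_i$.
\item[b)] If $F$ depends on $t$, then $|\partial_pA_i|\le C_MG_i^{1-\vartheta}$, and $F(t,u,p)=0$ implies
\[
F(s,u+\delta,p-\delta\one)\le0\le F(s,u-\delta,p+\delta\one)
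\]
for all $s\in[0,T]$, where $\delta=C_M(1+|p|)^{m\vartheta}|t-s|$.
\end{enumerate}
\end{enumerate}
When $A_i$ and $F$ do not depend on $t$, condition (vi) is void: take $m=0$.

The regularity at the vertex is governed by the following condition, where $\gamma\in(0,1]$.
\[
\textbf{Assumption }(\mathcal K_\gamma)
\]
For every $R>0$ there is $C_R$ such that, if $F(t,u,p)=F(s,v,q)=0$ and $|u|,|v|,|p|,|q|\le R$, then
\[
\min_i\,(p_i-q_i)\le C_R\big(|t-s|+|u-v|\big)^\gamma .
\]

\begin{Theorem}\label{th:main}
Assume $(\mathcal P)$.
\begin{enumerate}
\item[(a)] Problem \eqref{pb} has a unique solution $u\in\W(\J^a_T)$. For every compact set $D\subset(0,T]\times(0,a_i)$, the seminorms $[\partial_tu_i]_{1,D}$ and $[\partial_x^2u_i]_{1,D}$ are finite.
\item[(b)] Assume moreover $(\mathcal K_\gamma)$ with $\gamma>\frac12$. Then $\partial_tu$ is continuous across the vertex for $t>0$, and there is $\beta\in(0,1]$ such that
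\begin{equation}\label{reg}
[\partial_tu_i]_{\beta,D}+[\partial_x^2u_i]_{\beta,D}<\infty\quad\text{for all $i$ and all compact }D\subset(0,T]\times[0,a_i).
\end{equation}
\item[(c)] If, in addition, the derivatives $\partial_XA_i$ exist everywhere and are locally H\"older continuous, then \eqref{reg} holds with $\beta=2\gamma-1$.
\end{enumerate}
\end{Theorem}

In particular, when $\gamma=1$ in (c), the derivatives $\partial_x^3u$ and $\partial_t\partial_xu$ are bounded up to the vertex, locally in $t>0$. The proofs of (b) and (c) use only (ii), $(\mathcal K_\gamma)$ and the fact that $u\in\W$. They therefore apply at any vertex of any finite network. We do not determine the best exponent in (b) for operators that are merely Lipschitz continuous.

\begin{Proposition}\label{pr:opt}
Consider the heat equation $A_i=X$, with $T=2$ and $a_i=1$.
\begin{enumerate}
\item[(a)] Let $\gamma\in[\frac12,1]$. There are smooth $g_i,\phi_i$ and a function $F(u,p)$, strictly increasing in each $p_i$, which satisfy $(\mathcal P)$ and $(\mathcal K_\gamma)$ and for which
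\[
u(t,0)=1-t+\tfrac12(t-1)_+^{\gamma+1/2}.
\]
Thus Theorem \ref{th:main} (b) fails for $\gamma=\frac12$, and the exponent in (c) is optimal.
\item[(b)] For $I=2$ and $F=p_2+\min(p_1,p_1/2)$, there are smooth compatible data for which $t\mapsto\partial_x^3u_i(t,0)$ has a jump.
\item[(c)] If the zero set of $F=F(u,p)$ has an interior point, there are smooth compatible data for which \eqref{pb} has infinitely many smooth solutions.
\end{enumerate}
\end{Proposition}

Let us comment on the assumptions. We will use (i) through the implication
\begin{equation}\label{box}
F(t,u,p)\le0\le F(t,v,q)\ \text{ and }\ v>u\quad\Longrightarrow\quad\max_i\,(q_i-p_i)\ge0 .
\end{equation}
Indeed, otherwise $F(t,\cdot,\cdot)$ would vanish on $[u,v]\times\prod_i[q_i,p_i]$, by monotonicity. By \eqref{box}, every continuous $F=F(p)$ satisfying (i) satisfies $(\mathcal K_1)$. Assumption $(\mathcal K_\gamma)$ also holds for a monotone $F$ which, on bounded sets, is $\gamma$-H\"older continuous in $(t,u)$ and satisfies $F(t,u,p+\delta\one)\ge F(t,u,p)+c\delta$ for $\delta>0$, with $c>0$.

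The hypotheses of \cite[Theorem 2.2]{O1} imply $(\mathcal P)$, with $\psi_R(s)=C(R)(1+s)^2$. More generally, let $A_i=\sigma_i(x,p)X-H_i(x,u,p)$ with locally Lipschitz coefficients. Then (ii)--(iv) hold as soon as
\[
\sigma_i>0,\qquad\partial_uH_i\ge-L,\qquad1+|H_i|\le\sigma_i\,\psi_R(|p|)\ \text{ for }|u|\le R,
\]
for some functions $\psi_R$ as in (iv). One may thus have $\sigma_1=(1+p^2)^{-1}$ and $\sigma_2=e^{p^2}$.

Finally, $(\mathcal P)$ (i)--(iv), (vi) and $(\mathcal K_1)$ hold, with $m=2$ and $\vartheta=\frac12$, for the Isaacs operators
\[
A_i=\inf_k\sup_l\big\{\sigma_i^{kl}X+b_i^{kl}p+c_i^{kl}u+f_i^{kl}\big\},\qquad F=\inf_k\sup_l\Big\{\sum_i\alpha_i^{kl}p_i-r^{kl}u+h^{kl}\Big\}.
\]
Here the coefficients are uniformly bounded and uniformly Lipschitz functions of $(t,x)$, respectively of $t$, with $\inf\sigma_i^{kl}>0$, $\alpha_i^{kl}\ge0$, $r^{kl}\ge0$ and $\sum_i\alpha_i^{kl}=1$.

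We end this section with the comparison principle.

\begin{Definition}
A function $u\in\W(\J^a_T)$ is a super solution (resp.\ sub solution) if $\partial_tu_i\ge A_i(t,x,u_i,\partial_xu_i,\partial_x^2u_i)$ (resp.\ $\le$) a.e.\ on each edge, and $F(t,u(t,0),\partial_xu(t,0))\le0$ (resp.\ $\ge0$) for all $t$.
\end{Definition}

\begin{Theorem}[Parabolic comparison]\label{th:comp}
Assume $(\mathcal P)$ (i) and (ii). Let $u$ be a super solution and $v$ a sub solution, with $v\le u$ for $t=0$ and at the points $a_i$. Then $v\le u$ in $\J^a_T$.
\end{Theorem}
\begin{proof}
By (ii) and the local Lipschitz continuity of $A_i$, the function $z=v-u$ satisfies $\partial_tz\le\sigma\partial_x^2z+b\,\partial_xz+cz$ on each edge, with $K^{-1}\le\sigma\le K$ and $|b|,|c|\le K$ for some $K$. For $\eps>0$, the function $\tilde z=e^{-Kt}z-\eps(\chi+Kt)$ then satisfies
\[
\partial_t\tilde z-\sigma\partial_x^2\tilde z-b\,\partial_x\tilde z+(K-c)\tilde z\le0 .
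\]
If $\tilde z(t,0)>0$, then $z(t,0)>0$, and \eqref{box} gives $\max_i\partial_x\tilde z_i(t,0)\ge\eps$. By Lemma \ref{lm:max}, $\tilde z\le0$, and we let $\eps\to0$.
\end{proof}

\section{The elliptic problem}\label{s3}

We assume $(\mathcal P)$ and write $A_i[t,v]=A_i(t,x,v_i,v_i',v_i'')$. Given $t\in[0,T]$, $f\in\mathcal C(\J^a)$ and $0<\tau\le1/(2L)$, we consider
\begin{equation}\label{ell}
\frac{v_i-f_i}{\tau}=A_i[t,v]\ \text{ in }(0,a_i),\qquad-F(t,v(0),v'(0))=0,\qquad v_i(a_i)=\phi_i(t).
\end{equation}
A function $v\in W^{2,\infty}(\J^a)$ is a super solution (resp.\ sub solution) of \eqref{ell} if the three relations hold with $\ge$ (resp.\ $\le$), the first one almost everywhere.

\begin{Lemma}\label{lm:nag}
Let $v_i\in W^{2,\infty}(0,a_i)$ and $t\in[0,T]$.
\begin{enumerate}
\item[(a)] If $|v_i|\le R$ and $|A_i[t,v]|\le R$, then $|v_i'|+|v_i''|\le C(R)$.
\item[(b)] If $|v_i|\le M$ and $|A_i[t,v]|\le N$, with $N\ge1$, then $(2+|v_i'|)^m\le C(M)N$.
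\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Let $p_0=1+2R/a_i$, so that $|v_i'|<p_0$ at some point. If $|v_i'(x)|>p_0$, let $J$ be the interval between $x$ and a nearest point where $|v_i'|=p_0$. Since $v_i$ is monotone on $J$, condition (iv) gives
\[
\int_{p_0}^{|v_i'(x)|}\frac{s\,ds}{\psi_R(s)}\le\int_J\frac{|v_i'|\,|v_i''|}{\psi_R(|v_i'|)}\le\int_J|v_i'|\le2R .
\]
This bounds $v_i'$, and (iv) then bounds $v_i''$.

(b) Define $p_0$ and $J$ in the same way, with $M$ in place of $R$. By (vi) a), the derivative of $\log(N+(1+|v_i'|)^m)$ is at most $C_M(1+|v_i'|)$ in absolute value. The variation of this logarithm on $J$ is thus at most $C_M(a_i+2M)$, and the claim follows.
\end{proof}

\begin{Theorem}[Elliptic comparison]\label{th:ellcomp}
If $v$ is a sub solution and $w$ a super solution of \eqref{ell}, then $v\le w$. The same holds if the two inequalities on $F$ are replaced by $v(0)\le w(0)$.
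\end{Theorem}
\begin{proof}
The function $z=v-w$ satisfies $(\tau^{-1}-c)z\le\sigma z''+bz'$, where $c\le L$, $b$ is bounded and $\sigma>0$. Suppose that $z$ has a positive maximum at a point $x_0<a_i$ of the edge $i$. If $z_i'(x_0)=0$, then $z_i''>0$ a.e.\ in a right neighborhood of $x_0$, which is impossible. Hence $x_0=0$, and $z_j'(0)<0$ for every $j$. This contradicts \eqref{box} in the first case, and $z(0)\le0$ in the second.
\end{proof}

By (v) and (vi) b), there is $\delta_0\ge0$ such that $\pm F(t,g(0)\pm\delta_0,g'(0)\mp\delta_0\one)\le0$ for all $t$. For $\kappa\ge0$, set $g^\pm_\kappa=g\pm(\delta_0\chi+\kappa)$. By (i) and (iii) there is a constant $C_0$, which we take larger than the Lipschitz constants of the $\phi_i$, such that for all $t$ and $\kappa$
\begin{equation}\label{gpm}
\pm A_i[t,g^\pm_\kappa]\le C_0+L\kappa,\qquad\pm F\big(t,g_\kappa^\pm(0),(g_\kappa^\pm)'(0)\big)\le0 .
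\end{equation}

\begin{Theorem}\label{th:ell}
Problem \eqref{ell} has a unique solution, and it is $\mathcal C^2$ on each closed edge.
\end{Theorem}
\begin{proof}
Uniqueness follows from Theorem \ref{th:ellcomp}. By (ii) and (iv), $X\mapsto A_i(t,x,u,p,X)$ is an increasing bijection of $\R$. The equation can thus be written $v_i''=h_i(x,v_i,v_i')$ with $h_i$ continuous. For every large $R_0$, conditions (iii) and (iv) give, for some $R$,
\[
h_i(x,-R_0,0)\le0\le h_i(x,R_0,0),\qquad|h_i(x,v,p)|\le\psi_R(|p|)\ \text{ for }|v|\le R_0 .
\]
Nagumo's theorem (\cite{Na}, see also \cite{DH}) states that, under these conditions, every Dirichlet problem with data in $[-R_0,R_0]$ has a $\mathcal C^2$ solution with values in $[-R_0,R_0]$.

For $\theta\in\R$, let $v^\theta$ be the solution with $v_i^\theta(0)=\theta$ and $v_i^\theta(a_i)=\phi_i(t)$. It is unique by Theorem \ref{th:ellcomp}, and bounded in $\mathcal C^2$ for bounded $\theta$ by Lemma \ref{lm:nag}. By Ascoli's theorem, $\theta\mapsto v^\theta$ is therefore continuous with values in $\mathcal C^1$.

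For large $\kappa$, \eqref{gpm} shows that $g_\kappa^+$ is a super solution. Taking $\theta=g^+_\kappa(0)$, we get $v^\theta\le g^+_\kappa$, with equality at the vertex. Hence $(v_i^\theta)'(0)\le(g^+_{\kappa})_i'(0)$ for all $i$, and $F(t,\theta,(v^\theta)'(0))\le0$. The opposite inequality holds for $\theta=g^-_\kappa(0)$, and the intermediate value theorem concludes the proof.
\end{proof}

\section{The parabolic problem}\label{s4}

\subsection{Estimates on the discretized scheme}
Let $n$ be large, $\tau=T/n$ and $t_k=k\tau$. We set $u^0=g$, and for $1\le k\le n$ we let $u^k$ be the solution of \eqref{ell} with $t=t_k$ and $f=u^{k-1}$. We also set $q_i^k=A_i[t_k,u^k]$ for $k\ge0$, so that $q^k=(u^k-u^{k-1})/\tau$ for $k\ge1$.

\begin{Proposition}\label{pr:scheme}
The functions $u^k$, $\partial_xu^k$, $\partial_x^2u^k$ and $q^k$ are bounded uniformly in $k$ and $n$, for $n$ large.
\end{Proposition}
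\begin{proof}
\textbf{Step 1: bound on $u^k$.} Define $\kappa_0=0$ and $\kappa_k-\kappa_{k-1}=\tau(C_0+L\kappa_k)$. These numbers are bounded independently of $n$, since $\tau L\le\frac12$. If $u^{k-1}\le g^+_{\kappa_{k-1}}$, then by \eqref{gpm} $g^+_{\kappa_k}$ is a super solution of the problem solved by $u^k$, and so $u^k\le g^+_{\kappa_k}$. In the same way $u^k\ge g^-_{\kappa_k}$. We fix $M$, independent of $n$, such that $|u^k|\le M-1$ for all $k$.

\textbf{Step 2: one time step.} Let $N\ge1$, and suppose that $|q^{k-1}|\le N$. The constants $C_1,C_2$ below do not depend on $N$, $k$ or $n$. By Lemma \ref{lm:nag} (b), $(2+|\partial_xu^{k-1}|)^m\le C_1N$. Set $\delta=0$ if $F$ does not depend on $t$, and $\delta=C_M(C_1N)^\vartheta$ otherwise. By (vi) b),
\begin{equation}\label{stepF}
\pm F\big(t_k,u^{k-1}(0)\pm\tau\delta,\partial_xu^{k-1}(0)\mp\tau\delta\one\big)\le0 .
\end{equation}
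By Lemma \ref{lm:nag} (a), the arguments of $A_i[t_{k-1},u^{k-1}]$ lie in a compact set depending only on $N$. Move $t$ by $\tau$ and $p$ by $\mp\tau\delta$, along a segment. If $\tau$ is smaller than some $\tau(N)>0$, then $|A_i|\le N+1$ and $G_i\le(2+C_1)N$ in a neighborhood of this segment. Condition (vi) then gives
\begin{equation}\label{stepA}
\big|A_i(t_k,x,u_i^{k-1},\partial_xu_i^{k-1}\mp\tau\delta,\partial_x^2u_i^{k-1})-q_i^{k-1}\big|\le C_2N\tau .
\end{equation}

\textbf{Step 3: bound on $q^k$.} Let $T_0=1/(3C_2+3L)$. As $\vartheta<1$, there is $N_0\ge1$ such that, for $N\ge N_0$, both $\delta\chi$ and the Lipschitz constants of the $\phi_i$ are at most $N/3$. Let $N\ge N_0$ and $\tau\le\tau(N)$, and suppose that $|q^j|\le N/3$ for some $j$. We claim that, for $t_j\le t_k\le t_j+T_0$,
\[
|q^k|\le\Lambda_k:=\frac N3+(C_2+L)N(t_k-t_j)+\delta\chi .
\]
Note that $\Lambda_k\le N$ in this range. Assume the claim for $k-1$, and let $w=u^{k-1}+\tau\Lambda_k$. By (iii) and \eqref{stepA},
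\[
A_i[t_k,w]\le\Lambda_{k-1}+C_2N\tau+LN\tau=\Lambda_k=\frac{w_i-u_i^{k-1}}{\tau}.
\]
Moreover $w_i(a_i)\ge\phi_i(t_k)$, and $F(t_k,w(0),w'(0))\le0$ by \eqref{stepF} and (i). Theorem \ref{th:ellcomp} gives $q^k\le\Lambda_k$. Similarly $u^{k-1}-\tau\Lambda_k$ is a sub solution, so $q^k\ge-\Lambda_k$, and the claim follows by induction.

We apply the claim first with $j=0$ and $N=\max(N_0,3\|q^0\|_\infty)$, then with $3N$, $9N$, and so on. Since $T_0$ does not depend on $N$, at most $\lceil2T/T_0\rceil$ applications cover $[0,T]$ when $\tau\le T_0/2$. Thus $q^k$ is uniformly bounded for large $n$, and Lemma \ref{lm:nag} (a) gives the remaining bounds.
\end{proof}

\subsection{Proof of Theorem \ref{th:main} (a)}
\begin{proof}
Uniqueness follows from Theorem \ref{th:comp}.

\textbf{Step 1: existence.} Let $v^n$ be the piecewise affine interpolation in time of the $u^k$. For $t\in(t_{k-1},t_k]$, set $\bar t=t_k$ and $\bar v^n(t,\cdot)=u^k$. By Proposition \ref{pr:scheme}, $v^n$ is bounded in $\W(\J^a_T)$. By \eqref{interp} and Ascoli's theorem, there is $u\in\W(\J_T^a)$ such that, along a subsequence, $v^n,\bar v^n\to u$ and $\partial_xv^n,\partial_x\bar v^n\to\partial_xu$ uniformly. As $F$ is continuous, $u$ satisfies the last three conditions of \eqref{pb}.

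We fix an edge and drop the index $i$. We have $q_n:=\partial_tv^n\rightharpoonup\partial_tu$ and $X_n:=\partial_x^2\bar v^n\rightharpoonup\partial_x^2u$ weakly-$*$ in $L^\infty$. Set $\tilde A(Y)=A(t,x,u,\partial_xu,Y)$. The scheme shows that $q_n-\tilde A(X_n)\to0$ in $L^\infty$.

Let $\varphi\ge0$ be smooth, with compact support in $(0,T)\times(0,a_i)$. We integrate by parts and use $\partial_x\bar v^n=\partial_xv^n+(\bar t-t)\partial_t\partial_xv^n$:
\begin{align*}
\iint\varphi\,q_nX_n&=-\iint\partial_x\varphi\,q_n\,\partial_x\bar v^n-\iint\varphi\,(\partial_t\partial_xv^n)\,\partial_x\bar v^n\\
&\le-\iint\partial_x\varphi\,q_n\,\partial_x\bar v^n+\frac12\iint\partial_t\varphi\,(\partial_xv^n)^2 .
\end{align*}
By \eqref{ipp}, the last line converges to $\iint\varphi\,\partial_tu\,\partial_x^2u$. Since $\tilde A$ is increasing, we get for every $Y\in L^\infty$
\[
0\le\limsup_n\iint\varphi\,\big(\tilde A(X_n)-\tilde A(Y)\big)(X_n-Y)\le\iint\varphi\,\big(\partial_tu-\tilde A(Y)\big)(\partial_x^2u-Y).
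\]
Take $Y=\partial_x^2u-\eps\zeta$ with $\zeta\in L^\infty$ arbitrary, divide by $\eps>0$ and let $\eps\to0$. This gives $\partial_tu=\tilde A(\partial_x^2u)$ a.e., so $u$ solves \eqref{pb}.

\textbf{Step 2: regularity inside the edges.} For $0<h\le1$ and $t\ge h$, set
\[
w^h(t,x)=\frac{u(t,x)-u(t-h,x)}{h}.
\]
Subtracting the equations at times $t$ and $t-h$ and using (ii), we find $K\ge1$, independent of $h$, such that
\begin{equation}\label{wh}
|w^h|\le K,\qquad w_i^h\in\mathcal S(K).
\end{equation}
The coefficient $\sigma_i^h(t,x)$ is the slope of $X\mapsto A_i(t,x,u_i(t,x),\partial_xu_i(t,x),X)$ between $\partial_x^2u_i(t-h,x)$ and $\partial_x^2u_i(t,x)$; any value in $[K^{-1},K]$ may be used where these coincide.

By Lemma \ref{lm:lip}, $[w_i^h]_{1,D}$ stays bounded as $h\to0$ for every compact $D\subset(0,T]\times(0,a_i)$. Hence $[\partial_tu_i]_{1,D}<\infty$. The equation, (ii) and \eqref{interp} give
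\begin{equation}\label{uxx}
|\partial_x^2u_i(z)-\partial_x^2u_i(z')|\le C\big(|\partial_tu_i(z)-\partial_tu_i(z')|+d(z,z')\big),
\end{equation}
first outside a null set, and then, for the continuous representatives, in all of $(0,T]\times(0,a_i)$. This completes the proof.
\end{proof}

\subsection{Estimates at the junction point}
We now assume $(\mathcal K_\gamma)$. Since $u(\cdot,0)$ is Lipschitz continuous, we have, after increasing $K$,
\begin{equation}\label{minmax}
\min_i\partial_xw_i^h(t,0)\le Kh^{\gamma-1},\qquad\max_i\partial_xw_i^h(t,0)\ge-Kh^{\gamma-1}.
\end{equation}
We fix $t_*\in(0,T)$, set $\rho=\frac14\min(1,\sqrt{t_*},a_1,\dots,a_I)$, and take $h\le\min(1,t_*/4)$.

Let $t\ge t_*/2$ and $0<x\le\rho$. Lemma \ref{lm:lip} and \eqref{wh} give $[\partial_tu_i]_{1,D_{x/4}(t,x)}\le C(K)/x$. As $w_i^h(t,x)$ is the mean of $\partial_tu_i(\cdot,x)$ over $[t-h,t]$, it follows that
\begin{equation}\label{close}
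|w_i^h(t,x)-\partial_tu_i(t,x)|\le C(K)\min\big(1,\sqrt h/x\big).
\end{equation}

Our first estimate is a decay of the oscillation of $w^h$, taken over all the edges at once.

\begin{Lemma}\label{lm:osc}
For $t_0\in[t_*,T]$, let $\omega(r)$ be the oscillation of $w^h$ on $Q_r=[t_0-r^2,t_0]\times\J^r$. There are $\lambda,\eta\in(0,1)$ and $C$, independent of $t_*$, $t_0$, $h$ and $r$, such that for $0<r\le\rho$
\[
\omega(\lambda r)\le(1-\eta)\,\omega(r)+Ce(r),\qquad e(r):=rh^{\gamma-1}+\big(\sqrt h/r\big)^{1/2}.
\]
\end{Lemma}
\begin{proof}
Write $\omega=\omega(r)$. Let $\eps\in(0,1)$ be a small constant, fixed at the end; the other constants of the proof do not depend on it. If $e(r)>\eps\omega$, the conclusion holds with the constant $1/\eps$. So we assume that $e(r)\le\eps\omega$. Then $r\le\eps\omega\le2K\eps$, and $h\le r^2/4$ if $\eps$ is small. The function
\[
v(s,y)=\omega^{-1}\Big(w^h(t_0+r^2s,ry)-\min_{Q_r}w^h\Big)
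\]
is defined on $[-1,0]\times\J^1$, with values in $[0,1]$. By \eqref{wh} and \eqref{minmax}, $v_i\in\mathcal S(K)$ and
\begin{equation}\label{resc}
\begin{gathered}
\partial_sv_i-\sigma_i\partial_y^2v_i-b_i\partial_yv_i=f_i,\qquad K^{-1}\le\sigma_i\le K,\qquad|b_i|,|f_i|\le C\eps,\\
\min_i\partial_yv_i(s,0)\le K\eps,\qquad\max_i\partial_yv_i(s,0)\ge-K\eps .
\end{gathered}
\end{equation}

\textbf{Step 1: time averages.} Let $V_i(y)=4\int_{-3/4}^{-1/2}v_i(s,y)\,ds$, and set $t'=t_0-3r^2/4$, $t''=t_0-r^2/2$. From
\[
\int_{t'}^{t''}w^h(t,x)\,dt=\frac1h\int_0^h\big(u(t''-\xi,x)-u(t'-\xi,x)\big)d\xi
\]
we obtain
\[
V_i''(y)=\frac4{\omega h}\int_0^h\big(\partial_x^2u_i(t''-\xi,ry)-\partial_x^2u_i(t'-\xi,ry)\big)d\xi .
\]
Both points in the integrand belong to $Q_r$. By \eqref{uxx} and \eqref{close}, the integrand is thus bounded by $C\big(\omega+r+(\sqrt h/(ry))^{1/2}\big)$. Hence $|V_i''(y)|\le C(1+y^{-1/2})$. This bound is integrable and $0\le V_i\le1$, so $|V_i'|\le C$ on $[0,1]$.

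The $V_i$ have a common value at $0$. Since \eqref{resc} and the bound on $V_i'$ also hold for $1-v$, we may assume that this value is at least $\frac12$. We can then fix a constant $\lambda\in(0,\frac1{24K}]$ such that $V_i(\lambda)\ge\frac14$ for \emph{every} $i$. In particular, there are times $s_i\in[-\frac34,-\frac12]$ with $v_i(s_i,\lambda)\ge\frac14$.

\textbf{Step 2: a barrier on each edge.} By Lemma \ref{lm:lip}, there is a constant $\ell\in(0,\lambda/4]$ such that $v_i(s_i,y)\ge\frac18$ for $|y-\lambda|\le\ell$. Let $k=\pi/(2\ell)$. For a large constant $C'$, the function
\[
\tfrac18e^{-Kk^2(s-s_i)}\cos\big(k(y-\lambda)\big)-C'\eps(s-s_i)
\]
is a sub solution of the equation in \eqref{resc} on $[s_i,0]\times[\lambda-\ell,\lambda+\ell]$. It lies below $v_i$ on the parabolic boundary. For small $\eps$, the maximum principle gives
\[
v_i(s,\lambda)\ge c:=\tfrac1{16}e^{-Kk^2}\qquad\text{for all $i$ and all }s\in[-\tfrac12,0].
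\]

\textbf{Step 3: a barrier across the vertex.} On $[-\frac12,0]\times\J^\lambda$, consider
\[
\varphi(s,y)=c\Big((1+y)^2-(1+\lambda)^2+\frac{s+1/2}K\Big).
\]
We have $\partial_s\varphi-\sigma_i\partial_y^2\varphi\le-c/K$. Hence, for small $\eps$, $z=\varphi-v$ satisfies \eqref{lin} on each edge, and $\max_i\partial_yz_i(s,0)\ge2c-K\eps>0$. Moreover $z\le0$ for $s=-\frac12$ and for $y=\lambda$. By Lemma \ref{lm:max},
\[
v\ge\varphi\ge c\Big(\frac1{4K}-3\lambda\Big)\ge\frac c{8K}\qquad\text{on }[-\tfrac14,0]\times\J^\lambda .
\]
Therefore $\omega(\lambda r)\le(1-\frac c{8K})\,\omega$.
\end{proof}

The barrier of Step 3 is of the type used for oblique derivative problems in \cite{LT}. Step 1 provides positivity on all the edges simultaneously, which is why no lower bound on the individual derivatives $\partial_{p_i}F$ is needed.

Our second estimate compares the derivatives on two edges. It does not involve $F$.

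\begin{Lemma}\label{lm:flux}
Let $\mu,\nu\in(0,1)$ with $\mu+\nu>1$, and let $w\in\W([-\rho^2,0]\times\J^\rho)$. Suppose that each $w_i$ belongs to $\mathcal S(K)$, with a coefficient $\sigma_i$ such that $[\sigma_i]_\mu\le K$. Set $c_i=\sqrt{\sigma_i(0,0)}$. Then, for all $i,j$,
\[
|c_i\,\partial_xw_i(0,0)-c_j\,\partial_xw_j(0,0)|\le C(K,\mu,\nu,\rho)\Big(1+\max_l\,[w_l]_\nu\Big).
\]
\end{Lemma}
\begin{proof}
After subtracting $w(0,0)$ and dividing by $1+\max_l[w_l]_\nu$, we may assume that $w(0,0)=0$ and $[w_l]_\nu\le1$. Write $d=|t|^{1/2}+x$ and $E_i=\partial_tw_i-c_i^2\partial_x^2w_i$, so that
\[
|E_i|\le K\big(d^\mu|\partial_x^2w_i|+1+|\partial_xw_i|\big).
\]
Cover $\Sigma=[-\rho^2/4,0]\times(0,\rho/2]$ by boxes $D_{x/8}(t,x)$, with $(t,x)\in\Sigma$ and with bounded overlap. Lemma \ref{lm:lip} with $r=x/2$ shows that, on such a box, $|\partial_xw_i|\le Cx^{\nu-1}$ and the mean of $|\partial_x^2w_i|$ is at most $Cx^{\nu-2}$. On each box, $x$ and $d$ vary only by a bounded factor. Splitting into the regions where $d$ is of order $2^{-k}$, we get
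\begin{equation}\label{Ei}
\begin{aligned}
\iint_\Sigma\frac x{d^3}|E_i|&\le C\iint_{(-1,0)\times(0,1)}\big(d^{\mu-3}x^{\nu-1}+d^{-3}x^\nu\big)\\
&\le C\sum_{k\ge0}\big(2^{-k(\mu+\nu-1)}+2^{-k\nu}\big)\le C .
\end{aligned}
\end{equation}

The function $Z(t,y)=w_i(t,c_iy)-w_j(t,c_jy)$ vanishes for $y=0$, and
\[
\partial_tZ-\partial_y^2Z=E_i(t,c_iy)-E_j(t,c_jy).
\]
Let $\xi=\xi_1(t)\xi_2(y)$ be a smooth cutoff, equal to $1$ near the origin and supported in $\{t>-\rho^2/4,\ y<\rho/(2\sqrt K)\}$. Duhamel's formula for the odd extension of $\xi Z$ gives
\[
\partial_yZ(0,0)=\int_{-\infty}^0\int_0^\infty\frac{y\,e^{-y^2/(4|t|)}}{2\sqrt\pi\,|t|^{3/2}}\,(\partial_t-\partial_y^2)(\xi Z)\,dy\,dt .
\]
The kernel is bounded by $Cy(|t|^{1/2}+y)^{-3}$, which is locally integrable. The terms containing derivatives of $\xi$ are bounded, because $|Z|\le C$, $|\partial_yZ|\le Cy^{\nu-1}$, and $\partial_y\xi=0$ near $y=0$. The remaining term is controlled by \eqref{Ei}. Thus $|\partial_yZ(0,0)|\le C$, which is the claim.
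\end{proof}

\subsection{Proof of Theorem \ref{th:main} (b) and (c)}
\begin{proof}
By (a) and \eqref{uxx}, it is enough to estimate $\partial_tu_i$ on $D=[t_*,T]\times[0,\rho]$, with $t_*$ arbitrary. We will use the identity
\begin{equation}\label{dyad}
w^{2h}(t,x)-w^h(t,x)=\tfrac12\big(w^h(t-h,x)-w^h(t,x)\big).
\end{equation}

\textbf{Step 1: a criterion.} Suppose that, for some $\kappa>0$ and $\kappa'\ge0$, for all $i$ and all small $h$,
\begin{equation}\label{crit}
\sup_D|w_i^{2h}-w_i^h|\le Ch^\kappa,\qquad[w_i^h]_{1,D}\le Ch^{-\kappa'}.
\end{equation}
Then $w^{2^{-k}h}$ converges uniformly on $[t_*,T]\times\J^\rho$ as $k\to\infty$. Its limit $\partial_tu$ is thus continuous across the vertex, and $|\partial_tu-w^h|\le Ch^\kappa$. Hence, for $z,z'\in D$,
\[
|\partial_tu_i(z)-\partial_tu_i(z')|\le C\big(h^\kappa+h^{-\kappa'}d(z,z')\big).
\]
Choosing $h=d(z,z')^{1/(\kappa+\kappa')}$ for nearby points, we get $[\partial_tu_i]_{\beta,D}<\infty$ with $\beta=\kappa/(\kappa+\kappa')$.

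\textbf{Step 2: proof of (b).} By \eqref{interp}, $|\partial_xw^h|\le Ch^{-1/2}$. Also $|w^h(t,x)-w^h(s,x)|\le C\min(1,|t-s|/h)$. So the second bound of \eqref{crit} holds with $\kappa'=\frac12$.

Since $\gamma>\frac12$, we can fix $b_0,b_1$ with $1-\gamma<b_0<b_1<\frac12$. For $h^{b_1}\le r\le h^{b_0}$ we have $e(r)\le h^{b_0+\gamma-1}+h^{1/4-b_1/2}$. Let $k$ be the largest integer such that $\lambda^kh^{b_0}\ge h^{b_1}$; it is of order $|\log h|$. For small $h$ we apply Lemma \ref{lm:osc} $k$ times, starting from $r=h^{b_0}$, and obtain
\[
\omega(h^{b_1})\le2K(1-\eta)^k+C\eta^{-1}\big(h^{b_0+\gamma-1}+h^{1/4-b_1/2}\big)\le Ch^\kappa ,
\]
for some $\kappa\in(0,\frac12-b_1]$ independent of $t_0$ and $t_*$. As $h\le h^{2b_1}$, identity \eqref{dyad} gives the first bound of \eqref{crit} at the points where $x\le h^{b_1}$. For $x\ge h^{b_1}$, it follows from \eqref{close}. This proves (b).

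\textbf{Step 3: proof of (c).} The coefficient in \eqref{wh} can now be taken as
\[
\sigma_i^h(t,x)=\int_0^1\partial_XA_i\big(t,x,u_i,\partial_xu_i,\theta\,\partial_x^2u_i(t,x)+(1-\theta)\,\partial_x^2u_i(t-h,x)\big)d\theta .
\]
By (b), there is $\mu\in(0,1)$ such that $[\sigma_i^h]_\mu\le C$ on $[t_*/2,T]\times[0,2\rho]$, uniformly in $h$.

Let $\zeta(t)$ be smooth, with $\zeta=0$ for $t\le t_*/2$ and $\zeta=1$ for $t\ge3t_*/4$, and set
\[
w=h^{1-\gamma}\zeta\,w^h .
\]
For all $t<t_*/2$ we put $w=0$ and use the coefficient $\sigma_i^h(t_*/2,x)$. By \eqref{wh} and \eqref{minmax}, there is $K'$, independent of $h$, such that on $(-\infty,T]\times\J^{2\rho}$
\[
\begin{gathered}
|w|\le K',\qquad w_i\in\mathcal S(K'),\qquad[\sigma_i^h]_\mu\le K',\\
\min_i\partial_xw_i(t,0)\le K',\qquad\max_i\partial_xw_i(t,0)\ge-K'.
\end{gathered}
\]
For fixed $h$, the quantities
\[
S=\max_i\,[w_i]_{1,(-\infty,T]\times[0,\rho]},\qquad B=\max_i\sup_{t\le T}|\partial_xw_i(t,0)|
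\]
are finite. Lemma \ref{lm:lip} with $x_0=0$ and $r=2\rho$, together with $|w|\le K'$, gives $S\le C(1+B)$.

Fix $\nu\in(1-\mu,1)$. Since $w$ is bounded, $[w_i]_\nu\le CS^\nu$ on $(-\infty,T]\times[0,\rho]$. By Lemma \ref{lm:flux}, for each $t$ the $I$ numbers $\sqrt{\sigma_i^h(t,0)}\,\partial_xw_i(t,0)$ differ from one another by at most $C(1+S^\nu)$. The smallest of them is at most $C$, and the largest is at least $-C$. Hence $B\le C(1+S^\nu)$, and so
\[
S\le C(1+S^\nu).
\]
As $\nu<1$, $S$ is bounded independently of $h$. In other words, $[w_i^h]_1\le Ch^{\gamma-1}$ on $[3t_*/4,T]\times[0,\rho]$. With \eqref{dyad}, this gives \eqref{crit} for $\kappa=\gamma-\frac12$ and $\kappa'=1-\gamma$. Step 1 then yields $\beta=2\gamma-1$.
\end{proof}

\subsection{On the optimality of the results}
\begin{proof}[Proof of Proposition \ref{pr:opt}]
Write $s=t-1\in[-1,1]$, and set
\[
U_\gamma(s,x)=\int_0^\infty(s-\xi)_+^{\gamma+1/2}\,\frac{x\,e^{-x^2/(4\xi)}}{2\sqrt\pi\,\xi^{3/2}}\,d\xi .
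\]
This is the classical solution of the heat equation on the half line which vanishes for $s\le0$ and satisfies
\[
U_\gamma(s,0)=s_+^{\gamma+1/2},\qquad\partial_xU_\gamma(s,0)=-c_\gamma s_+^\gamma,\qquad c_\gamma=\frac{\Gamma(\gamma+3/2)}{\Gamma(\gamma+1)} .
\]
It is smooth for $x>0$. The kernel has mass one, so $0\le\partial_sU_\gamma=\partial_x^2U_\gamma\le\frac32$, and $U_\gamma\in\W$. In (a) and (b), the data $g_i$ and $\phi_i$ are the traces of the solutions below.

(a) Let $u_i=-s-\frac12x^2+\frac12U_\gamma$ on every edge. The value at the vertex is $\theta(s)=-s+\frac12s_+^{\gamma+1/2}$, and $-1\le\theta'\le-\frac14$. The relation $f(\theta(s))=\frac12c_\gamma s_+^\gamma$ therefore defines a nonincreasing, $\gamma$-H\"older function $f$, which we extend to $\R$ by constants. The function $F(u,p)=\frac1I\sum_ip_i+f(u)$ has the required properties, and $u$ solves \eqref{pb}.

(b) Let $P=sx+\frac16x^3$, $u_1=P-U_1/(3c_1)$ and $u_2=-P-U_1/(3c_1)$. The gradient at the vertex is $(s,-s)$ for $s\le0$ and $(\frac43s,-\frac23s)$ for $s\ge0$, so $F$ vanishes on it. Finally $\partial_x^3u_i(t,0)=\partial_t\partial_xu_i(t,0)$ jumps by $\frac13$ at $t=1$.

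(c) Suppose that $F$ vanishes near $(b,B)$. Let $v$ be the smooth solution of the heat equation on $[0,2]\times[0,1]$ with $v(0,\cdot)=0$, $v(\cdot,1)=0$ and $v(t,0)=e^{-1/t}$. For all small $\eps$, the functions $u_i=b+B_ix+\eps v$ solve \eqref{pb} with the same data.
\end{proof}

The examples in (a) and (b) satisfy all the hypotheses of \cite[Theorem 2.2]{O1}. Those hypotheses alone therefore do not imply that $\partial_tu$ is continuous at the vertex.

\appendix
\section{The linear estimate on one edge}

The gradient bound below uses the doubling of the space variable introduced by Kruzhkov \cite{Kr}. The estimate in time is a barrier argument in the manner of \cite{Kr} and Gilding \cite{Gi}.

\begin{proof}[Proof of Lemma \ref{lm:lip}]
Rescale parabolically and divide $w$ by $\osc_{D_r}w+r^2+rB$. This preserves the class $\mathcal S(K)$, so we may assume that $r=1$, $\osc_{D_1}w\le1$ and $B\le1$. We write $\partial_tw-\sigma\partial_x^2w-b\,\partial_xw=f$ with $|b|,|f|\le K$. All constants depend only on $K$.

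\textbf{Step 1: the space variable.} Let $\Phi(0)=0$ and $\Phi'(\xi)=2e^{k(2-\xi)}$, so that $\Phi'\ge2$ on $[0,2]$. Fix $(t_1,x_1)\in D_{3/4}$. For $(t,x),(t,y)\in D_1$ with $t\le t_1$ and $y\le x$, set
\[
Z=\pm\big(w(t,x)-w(t,y)\big)-\Phi(x-y)-16\big((x-x_1)^2+(y-x_1)^2+t_1-t\big).
\]
For $k$ large,
\begin{multline*}
\partial_tZ-\sigma(t,x)\partial_x^2Z-\sigma(t,y)\partial_y^2Z-b(t,x)\partial_xZ-b(t,y)\partial_yZ\\
\le\Big(2K-\frac{2k}K\Big)\Phi'(x-y)+C\le0 .
\end{multline*}
We have $Z\le0$ when $x=y$, when $t=t_0-1$, when $x=x_0+1$ and, if $x_0>1$, when $y=x_0-1$. If $x_0=0$, then $\partial_yZ\ge-1+\Phi'>0$ on $\{y=0<x\}$, so no maximum lies there. The maximum principle gives $Z\le0$. Taking $t=t_1$, $y=x_1$ and letting $x$ decrease to $x_1$, we obtain $|\partial_xw|\le\Phi'(0)$ in $D_{3/4}$. In particular $|\partial_tw-\sigma\partial_x^2w|\le C$ in $D_{3/4}$.

\textbf{Step 2: the time variable.} Let $(s,x),(t,x)\in D_{1/2}$ with $s<t$, and let $\ell=2\sqrt{K(t-s)}$. We must show that $|w(t,x)-w(s,x)|\le C\ell$, so we may assume that $\ell\le\frac18$. Set $\bar x=x+\ell$ and $S=\sup_{s\le t'\le t}|w(t',\bar x)-w(s,\bar x)|$. By Step 1 and the maximum principle on $[s,t]\times[x,x+2\ell]$,
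\[
|w(t',y)-w(s,\bar x)|\le C\ell+S\frac{(y-\bar x)^2}{\ell^2}+\Big(\frac{2KS}{\ell^2}+C\Big)(t'-s).
\]
At $y=\bar x$ this gives $S\le C\ell+S/2+C(t-s)$. Hence $S\le C\ell$, and we return from $\bar x$ to $x$ by Step 1.

\textbf{Step 3: the second derivative.} Let $x_0>1$. Apply \eqref{ipp} in $D_{1/2}$ with $\varphi=\zeta(x)^2$, where $\zeta$ is a cutoff equal to $1$ for $|x-x_0|\le\frac14$. Since $\partial_xw$ and $\partial_tw-\sigma\partial_x^2w$ are bounded,
\[
K^{-1}\iint\zeta^2(\partial_x^2w)^2\le C\iint\zeta\,|\partial_x^2w|+C .
\]
By the Cauchy--Schwarz inequality, $\partial_x^2w$ is bounded in $L^2(D_{1/4})$, hence in $L^1(D_{1/4})$.
\end{proof}

\end{document}
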